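\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dphi}{d_{(\phi)}}
\newcommand{\mn}{\widehat m_n}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}

\title{The exact uniform Glivenko--Cantelli rate and qualitative robustness under strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

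\begin{document}
\maketitle

\begin{abstract}
The worst-case distance, in the Kolmogorov $\phi$-metric, between the empirical probability measure of strongly mixing real observations and their marginal distribution is determined up to universal constants. The result holds for every weight function, marginal distribution, mixing rate and sample size. It replaces the sufficient conditions in Z\"ahle's uniform Glivenko--Cantelli theorem by a single necessary and sufficient one, and it identifies the marginal constraints under which Hampel's theorem is valid. The key is a new maximal inequality for the empirical process which contains no logarithmic factor. This inequality also shows that the empirical central limit theorem holds whenever the strong mixing coefficients are summable.
\end{abstract}

\section{Introduction}

Let $(X_i)_{i\in\N}$ be real observations with common distribution $\mu$, let $\mn=\frac1n\sum_{i=1}^n\delta_{X_i}$, and let $T$ be a statistical functional. The estimators $T(\mn)$ are qualitatively robust if, for large $n$, their laws are insensitive to small perturbations of $\mu$. Hampel's theorem \cite{Hampel} derives this from the continuity of $T$. For functionals that depend on the tails of $\mu$, continuity is naturally measured in the Kolmogorov $\phi$-metric
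\[
\dphi(\mu,\nu):=\sup_{y\in\R}\phi(y)\,|F_\mu(y)-F_\nu(y)|,
\]
where $\phi\ge1$ is u-shaped, that is, continuous, nonincreasing on $\R_-$ and nondecreasing on $\R_+$; see \cite{KSZ}. Z\"ahle \cite{Z15} showed that Hampel's theorem remains true for a class $\cP$ of laws of dependent observations if $\cP$ has the uniform Glivenko--Cantelli (UGC) property
\begin{equation}\label{ugc}
\lim_{n\to\infty}\sup_{\pr\in\cP}\pr\big[\dphi(\mn,\pr_1)\ge\delta\big]=0\qquad\text{for all }\delta>0,
\end{equation}
where $\pr_1$ is the marginal distribution. His Theorem 3.1 establishes (\ref{ugc}) under the conditions
\begin{equation}\label{old}
\lim_{t\to\infty}\sup_{\pr\in\cP}\int\phi\,\eins_{\phi\ge t}\dd\pr_1=0
\qquad\text{and}\qquad
\lim_{l\to\infty}\sup_{\pr\in\cP}\alpha_\pr(l)=0
\end{equation}
on the marginals and on the strong mixing coefficients. It gives no rate, and the first condition takes no account of the speed of mixing. Later work on robustness under dependence \cite{SH,Z16} relaxes the dependence assumptions for metrics of weak convergence type.

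The closest quantitative results known to us are the following. For $\phi=\eins$, Rio \cite[Proposition 7.1]{RioBook} bounds the $L^2$-norm of $\dphi(\mn,\mu)$ by a multiple of $n^{-1/2}(1+\sum_{l<n}\alpha_\pr(l))^{1/2}\log n$. He also proves the empirical central limit theorem when $\alpha_\pr(l)=O(l^{-\gamma})$ for some $\gamma>1$; see \cite[Theorem 7.2]{RioBook}, and \cite{Buecher,RW} for extensions under the same assumption. Mere summability of the coefficients is known to suffice in the more restrictive case of $\beta$-mixing \cite{Rio98}. For unbounded weights there is a strong law \cite{Z14}, and there are central limit theorems for $\gamma>1+\sqrt2$ \cite{ShaoYu} and, in several dimensions, for geometric mixing \cite{DKMW}.

In this article we find the exact worst-case order of $\dphi(\mn,\mu)$, with no assumption on $\mu$ or on the mixing rate. This is Theorem \ref{main} in Section \ref{sec results}. In the same section we deduce a necessary and sufficient condition for (\ref{ugc}), and another one for the validity of Hampel's theorem. Section \ref{sec examples} evaluates these results. In particular, it gives the optimal rate for $\phi=\eins$, and a weighted empirical central limit theorem which for bounded weights needs only $\sum_l\alpha_\pr(l)<\infty$. Sections \ref{sec proof main}--\ref{sec proof root} contain the proofs.

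The upper bounds rest on the maximal inequality in Appendix \ref{app}, which is an analogue for the whole empirical process of Rio's Fuk--Nagaev inequality for a single sum \cite[Chapter 6]{RioBook}. Its proof uses chaining with adaptive truncation, as in \cite{Ossiander,DMR95}. Under $\beta$-mixing one can first replace blocks of observations by independent copies, but under strong mixing this coupling is not available. Instead, we truncate the \emph{Euclidean norm} of the vector of all increments that a block produces at a given level of the chain. For such vectors there is a covariance inequality that does not depend on the dimension \cite{DP}. The lower bound uses processes with long constant runs, an idea familiar from the counterexamples in \cite{DMR94,Rio95}.

Necessity and optimality always refer to the class of all laws that obey given constraints on the marginal and on the mixing coefficients. A particular law may of course behave better. The metrics for the $\psi$-weak topology, which are also studied in \cite{Z15}, are not considered here.

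\section{The exact rate, the UGC property and a Hampel theorem}\label{sec results}

Let $(X_i)$ be the coordinate process on $\R^\N$. For a law $\pr$ on $\R^\N$ and $l\in\N$, let $\alpha_\pr(l)$ be the supremum of $|\pr[A\cap B]-\pr[A]\pr[B]|$ over $i\in\N$, $A\in\sigma(X_1,\dots,X_i)$ and $B\in\sigma(X_{i+l},X_{i+l+1},\dots)$. A \emph{mixing rate} is any nonincreasing function $a:\N_0\to[0,1]$ with $a(0)=1$, and we put $a(t):=a(\lfloor t\rfloor)$ for real $t\ge0$. We write $\cP(\mu,a)$ for the class of all $\pr$ under which every $X_i$ has distribution $\mu$ and $\alpha_\pr(l)\le a(l)$ for all $l\in\N$. Stationarity is not required. For a set $\cM$ of marginals, $\cP(\cM,a):=\bigcup_{\mu\in\cM}\cP(\mu,a)$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

A \emph{weight function} is any lower semicontinuous $\phi:\R\to\{0\}\cup[1,\infty)$. This includes the u-shaped functions. Semicontinuity serves only to make $\dphi(\mn,\mu)\in[0,\infty]$ measurable. The pair $(\phi,\mu)$ enters our results through the nonincreasing function
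\[
s_\mu(t):=\sup\big\{F_\mu(y)\wedge(1-F_\mu(y)):\ \phi(y)\ge t\big\},\qquad t>0,
\]
where $\sup\varnothing:=0$. If $\phi$ is u-shaped, then $s_\mu(t)\le\mu[\phi\ge t]$. Given $n\in\N$ and $\delta>0$, we set for $k\in\N_0$
\[
s_k:=s_\mu(2^k),\quad x_k:=n\delta2^{-k},\quad
p_k:=\frac{n}{x_k}\big(a(x_k)\wedge s_k\big),\quad
v_k:=\frac{n}{x_k^2}\int_0^{x_k}a(t)\wedge s_k\dd t .
\]
With $K:=\{k\in\N_0:1\le x_k\le n\}$ and $e^{-1/0}:=0$, define
\begin{equation}\label{Psi}
\Psi_{n,\mu}(\delta):=\sum_{k\in K}\big(p_k+e^{-1/v_k}\big)+\sup_{k:\,x_k<1}p_k .
\end{equation}
These terms have a simple meaning. At a point where $\phi$ is about $2^k$, an error of size $\delta$ amounts to $x_k$ misplaced observations. The term $p_k$ accounts for a single run of that length, and $e^{-1/v_k}$ accounts for a Gaussian fluctuation of that size. The supremum covers the range where one observation is enough.

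\begin{theorem}[Exact rate]\label{main}
There are universal constants $c,C>0$ such that the following holds for every weight function $\phi$, probability measure $\mu$ on $\R$, mixing rate $a$, $n\in\N$ and $\delta>0$.
\begin{enumerate}
\item[(i)] If $\Psi_{n,\mu}(\delta)\le1/3$, then every $\pr\in\cP(\mu,a)$ satisfies
\[
\pr\big[\dphi(\mn,\mu)>\lambda\delta\big]\le C\,\frac{\log\lambda}{\lambda}\qquad\text{for all }\lambda\ge2 .
\]
\item[(ii)] If $\Psi_{n,\mu}(\delta)>1/3$, then some strictly stationary $\pr\in\cP(\mu,a)$ satisfies
\[
\pr\big[\dphi(\mn,\mu)\ge c\,\delta\big]\ge c .
\]
\end{enumerate}
\end{theorem}

Thus the worst-case order in probability of $\dphi(\mn,\mu)$ is $\inf\{\delta>0:\Psi_{n,\mu}(\delta)\le1/3\}$. We prove the theorem in Section \ref{sec proof main}.

If one only asks for uniform convergence, (\ref{Psi}) can be replaced by a single integral. Put
\[
D_\mu(x):=\int_0^{2x}s_\mu(t)\wedge a(x/t)\dd t,\qquad
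D(\cM):=\limsup_{x\to\infty}\,\sup_{\mu\in\cM}D_\mu(x).
\]

\begin{theorem}[UGC property w.r.t.\ $\dphi$]\label{thm ugc}
Let $\phi$ be a weight function, $a$ a mixing rate and $\cM$ a nonempty set of probability measures on $\R$. Then $\cP(\cM,a)$ has the UGC property (\ref{ugc}) if and only if $D(\cM)=0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{Z15}. Indeed, let $\phi$ be u-shaped and let $\cP$ be a class of laws with identically distributed coordinates that satisfies (\ref{old}). Then $\cP\subset\cP(\cM,a)$ for $\cM:=\{\pr_1:\pr\in\cP\}$ and $a(l):=\sup_{\pr\in\cP}\alpha_\pr(l)$, $l\ge1$. Moreover $D(\cM)=0$, because $D_\mu(x)\le t\,a(x/t)+\int\phi\,\eins_{\phi\ge t}\dd\mu$ for every $t>0$. By Example \ref{ex tails} below, (\ref{ugc}) can hold even if $\phi$ is not integrable.
\end{remark}

We turn to robustness. Let $\phi$ be u-shaped and $\cM^{(\phi)}:=\{\mu:\dphi(\mu,\delta_0)<\infty\}$. By a \emph{functional} we mean a map $T$ from $\cM^{(\phi)}$ to a complete separable metric space such that $\widehat T_n:=T(\mn)$ is measurable for all $n$. Following \cite[Definition 2.1]{Z15}, $T$ is \emph{qualitatively $\cP$-marginally robust at $\pr$} if to every $\varepsilon>0$ there correspond $\eta>0$ and $n_0\in\N$ such that the laws of $\widehat T_n$ under $\pr$ and $\Q$ have Prohorov distance at most $\varepsilon$ whenever $n\ge n_0$, $\Q\in\cP$ and $\dphi(\pr_1,\Q_1)\le\eta$.

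\begin{theorem}[Hampel-type theorem]\label{thm hampel}
Let $\phi$ be u-shaped, $\mu\in\cM\subset\cM^{(\phi)}$ with $t\,s_\mu(t)\to0$ as $t\to\infty$, and $\pr\in\cP(\mu,a)$. Put $\cM_\eta:=\{\nu\in\cM:\dphi(\mu,\nu)\le\eta\}$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Every functional that is $\dphi$-continuous at $\mu$ is qualitatively $\cP(\cM,a)$-marginally robust at $\pr$.
\item[(ii)] $\lim_{\eta\downarrow0}D(\cM_\eta)=0$.
\end{enumerate}
\end{theorem}

For $a=\eins_{\{0\}}$ we have $D_\mu(x)=\int_x^{2x}s_\mu(t)\dd t$. So the assumption $t\,s_\mu(t)\to0$ says exactly that $\mn$ is consistent for independent observations from $\mu$. Theorems \ref{thm ugc} and \ref{thm hampel} are proved in Section \ref{sec proof ugc}.

\section{Examples}\label{sec examples}

\subsection{Strong mixing, and unbounded weights}

\begin{example}[Critical tails]\label{ex tails}
For $\gamma>0$, associate a function $g$ with the mixing rate as follows:
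\[
\begin{array}{c|c|c|c}
a(l)&0\text{ for }l\ge l_0&e^{-\gamma l}&(1+l)^{-\gamma}\\ \hline
g(t)&1&\log\log t&\log t
\end{array}
\]
Then $\cP(\cM,a)$ has the UGC property if $t\,g(t)\sup_{\mu\in\cM}s_\mu(t)\to0$, and it does not if $\liminf_{t\to\infty}t\,g(t)s_\mu(t)>0$ for some $\mu\in\cM$.

To see this, split the integral $D_\mu(x)$ at $t_x=x/\kappa$, $t_x=x/(\kappa\log x)$ and $t_x=x^{1/(1+\kappa)}$, respectively. Here $\kappa>0$, and $\kappa\ge1$ in the first case. The integral $\int_{t_x}^{2x}\dd t/(t\,g(t))$ has a finite positive limit. If $\kappa$ is large, then $\int_0^{t_x}a(x/t)\dd t\to0$, which gives the first claim. If $\kappa$ is small (equal to $1$ in the first case), then $a(x/t)\ge1/t$ on $(t_x,2x]$ for large $x$, which gives the second.

For instance, if $\phi$ is u-shaped, the nonintegrable tail $\mu[\phi\ge t]\sim1/(t\log t\log\log t)$ is admissible for every polynomial mixing rate.
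\end{example}

\begin{example}[Unrestricted marginals]
In Theorem \ref{thm hampel}, let $\phi$ be unbounded and $\cM=\cM^{(\phi)}$. Then (i) holds if and only if $a(l)=0$ for some $l$.

Indeed, $s_\nu(t)\le s_\mu(t)+\eta/t$ for $\nu\in\cM_\eta$, so that $a(l)=0$ implies $D(\cM_\eta)\le\eta\log(2l)$. Now let $a$ be strictly positive, and assume, say, that $\phi(y)\to\infty$ as $y\to+\infty$. Let $\pi$ have the distribution function $(1-1/\phi)\eins_{[0,\infty)}$. For small $\varepsilon>0$, the mixture $\nu=(1-\varepsilon)\mu+\varepsilon\pi$ lies in $\cM_\eta$, and $s_\nu(t)\ge\varepsilon/t$ for large $t$. Hence $D(\cM_\eta)\ge\varepsilon\log(2l)$ for every $l$, that is, $D(\cM_\eta)=\infty$.
\end{example}

\subsection{Strong mixing, and the classical Kolmogorov metric}

\begin{corollary}[Exact rate w.r.t.\ $d_{(\eins)}$]\label{cor kolm}
Let $\bar a(q):=\frac1q\sum_{l=0}^{q-1}a(l)$ and $\varepsilon_n:=\min_{1\le q\le n}\{q/n+\bar a(q)\}$. If $F_\mu$ is continuous, then
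\[
c\,\varepsilon_n\le\sup_{\pr\in\cP(\mu,a)}\ex\big[d_{(\eins)}(\mn,\mu)\big]\le C\,\varepsilon_n\qquad\text{for all }n\in\N .
\]
The upper bound holds for every $\mu$.
\end{corollary}

\begin{proof}
The upper bound follows from (\ref{Gamma bound}) and Theorem \ref{thm max} with $A=\R$ and $r=1$. For the lower bound it suffices to show that $\Psi_{n,\mu}(\delta)>1/3$ for $\delta:=\varepsilon_n/6\le1/3$. We have $s_0=1/2$. If $n\delta<1$, then $\Psi_{n,\mu}(\delta)\ge p_0=1/(2\delta)$. Otherwise put $q:=\lfloor n\delta\rfloor\ge n\delta/2$. Then $\bar a(q)\ge\varepsilon_n-q/n\ge5\delta$, so that $v_0\ge\bar a(q)/(4\delta)>1$ and $e^{-1/v_0}>1/3$.
\end{proof}

For $a(l)=(1+l)^{-\gamma}$, the order of $\varepsilon_n$ is $n^{-\gamma/(1+\gamma)}$ if $\gamma<1$, $(n^{-1}\log n)^{1/2}$ if $\gamma=1$, and $n^{-1/2}$ if $\gamma>1$. In the first two cases the bound of Rio quoted in the Introduction gives $n^{-\gamma/2}\log n$ and $n^{-1/2}(\log n)^{3/2}$. In general, $\varepsilon_n=O(n^{-1/2})$ if and only if $\sum_la(l)<\infty$.

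\subsection{Strong mixing, and the central limit theorem}

Write $\widehat F_n$ for the distribution function of $\mn$, and set
\[
\omega_k:=4^k\sum_{l=0}^\infty a(l)\wedge s_k,\qquad k\in\N_0 .
\]

\begin{theorem}[Rate $n^{-1/2}$ and empirical CLT]\label{thm root}
Let $\phi$ be a weight function, $\mu$ a probability measure on $\R$ and $a$ a mixing rate.
\begin{enumerate}
\item[(i)] The sequence $\sqrt n\,\dphi(\mn,\mu)$ is bounded in probability, uniformly over $\cP(\mu,a)$, if and only if all $\omega_k$ are finite and, for some $\rho>0$,
\begin{equation}\label{COR}
\sum_{k=0}^\infty e^{-\rho/\omega_k}<\infty .
\end{equation}
\item[(ii)] Assume that $\sum_la(l)<\infty$ and that (\ref{COR}) holds for all $\rho>0$. Then, under every strictly stationary $\pr\in\cP(\mu,a)$, the process $\sqrt n\,\phi\,(\widehat F_n-F_\mu)$ converges weakly in $\ell^\infty(\R)$ to a tight centered Gaussian process.
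\end{enumerate}
In particular, $\sqrt n\,(\widehat F_n-F_\mu)$ converges weakly in $\ell^\infty(\R)$ for every strictly stationary real sequence with summable strong mixing coefficients.
\end{theorem}

The proof is given in Section \ref{sec proof root}. Condition (\ref{COR}) plays the role of the Chibisov--O'Reilly integral test for independent observations \cite{OReilly}. It holds for all $\rho$ if $\sum_k\omega_k<\infty$. For u-shaped $\phi$, the assumptions of (ii) therefore follow from
\[
\sum_{l=0}^\infty\int_0^\infty t\,\big(a(l)\wedge\mu[\phi>t]\big)\dd t<\infty ,
\]
which is the condition of Doukhan, Massart and Rio \cite{DMR94} for the central limit theorem for the single sequence $(\phi(X_i))$.

\section{Proof of Theorem \ref{main}}\label{sec proof main}

Write $F:=F_\mu$. Split $K$ into
\[
K_1:=\{k\in K:a(x_k)<s_k\}\qquad\text{and}\qquad K_2:=K\setminus K_1 .
\]
Since $a(x_k)$ is nondecreasing and $s_k$ is nonincreasing in $k$, the set $K_1$ is an initial segment of $K$. If it is nonempty, $k^*$ denotes its largest element. We have
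\begin{equation}\label{pk}
p_k=\frac{n\,a(x_k)}{x_k}\quad\text{if }k\in K_1,\qquad\quad
p_k=v_k=\frac{ns_k}{x_k}\quad\text{if }k\in K_2\text{ or }x_k<1 .
\end{equation}

\subsection{The upper bound}

Let $A_k^-$ be the union of all $(-\infty,y]$ with $F(y)\le s_k$, and $A_k^+$ the union of all $(y,\infty)$ with $1-F(y)\le s_k$. These intervals decrease with $k$ and have mass at most $s_k$. With $Z(\cdot)$ as in (\ref{def Z}), put $Z_k:=Z(A_k^-)\vee Z(A_k^+)$. If $2^k\le\phi(y)<2^{k+1}$, then $n|\widehat F_n(y)-F(y)|\le Z_k$. Hence $\dphi(\mn,\mu)\le2\delta\sup_kZ_k/x_k$. After an adjustment of constants, it is enough to prove
\begin{equation}\label{goal}
\pr\big[Z_k>18C_0\lambda x_k\text{ for some }k\big]\le C\lambda^{-1}\log\lambda,\qquad\lambda\ge2,
\end{equation}
where $C_0\ge1$ is the constant of Theorem \ref{thm max}. Indices with $x_k>n$ can be ignored because $Z_k\le n$.

\emph{Step} 1. We first treat the indices outside $K_1$. The variable $Z_k$ is at most the larger of $ns_k$ and the number of observations in $A_k^-\cup A_k^+$. So $\ex[Z_k]\le3ns_k$, and (\ref{pk}) gives
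\[
\pr[Z_k>\lambda x_k]\le3p_k/\lambda\qquad\text{if }k\in K_2\text{ or }x_k<1 .
\]
The indices in $K_2$ thus contribute at most $1/\lambda$ to (\ref{goal}). Those with $1/\lambda<x_k<1$ contribute at most $(1+\log_2\lambda)/\lambda$. Let $k_1$ be the first index with $x_{k_1}\le1/\lambda$. Outside an event of probability at most $2ns_{k_1}\le1/\lambda$, no observation falls into $A_{k_1}^-\cup A_{k_1}^+$. In that case $Z_k\le ns_k\le x_k$ for all $k\ge k_1$.

\emph{Step} 2. Let $k\in K_1$. We have $v_k\le1$ because $e^{-1/v_k}\le1/3$. Let $i=i(k)$ be the largest integer in $[0,k^*-k]$ with $2^iv_k\le1$, and choose $q:=\lfloor x_{k+i}\rfloor$ and $r:=\lambda2^i$. Then $2^{-i-1}x_k\le q\le2^{-i}x_k$, and (\ref{Gamma bound}) yields $\Gamma_q(A_k^\pm)\le8v_kx_k^2$. Therefore
\[
\Gamma_q(A_k^\pm)/q+rq\le16x_k+\lambda x_k\le9\lambda x_k .
\]
Since $k+i\in K_1$, we obtain from (\ref{FN}) and (\ref{pk}) that
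\[
\pr[Z_k>18C_0\lambda x_k]\le2e^{-\lambda2^i}+2^{-i}p_{k+i}/\lambda .
\]
The sum over $k\in K_1$ of the second terms is at most $2\lambda^{-1}\sum_{j\in K_1}p_j\le1/\lambda$. For the first terms, note that $i=k^*-k$ or $2^i>1/(2v_k)$. Hence
\[
\sum_{k\in K_1}e^{-\lambda2^{i(k)}}\le\sum_{j\ge0}e^{-\lambda2^j}+\Big(\sum_{k\in K_1}e^{-1/v_k}\Big)^{\lambda/2}\le2e^{-\lambda}+3^{-\lambda/2}.
\]
This proves (\ref{goal}), and thus part (i).

\subsection{The lower bound}

We will use a theorem of Montgomery-Smith \cite{MS}. For independent symmetric signs $\epsilon_z$, a finite vector $b\ne0$ and $t>0$, it states that $\sum_z\epsilon_zb_z$ exceeds $c\inf\{\|b'\|_1+t\|b''\|_2:b=b'+b''\}$ with probability at least $ce^{-Ct^2}$. Using $\|b\|_2^2\le\|b\|_\infty\|b'\|_1+\|b\|_2\|b''\|_2$ and rescaling $t$, we get
\begin{equation}\label{MS}
\pr\Big[\sum_z\epsilon_zb_z\ge c\min\big\{t\|b\|_2,\ \|b\|_2^2/\|b\|_\infty\big\}\Big]\ge c\,e^{-t^2},\qquad t>0 .
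\end{equation}
If $\Psi_{n,\mu}(\delta)>1/3$, then at least one of the following cases occurs:
\begin{enumerate}
\item[(A)] $p_k>1/24$ for some $k$ with $x_k<1$;
\item[(B)] $\sum_{k\in K}p_k>1/24$;
\item[(C)] $\sum_{k\in K}p_k\le1/24$ and $\sum_{k\in K}e^{-1/v_k}>1/4$.
\end{enumerate}
Case (A) is settled in Step 1. Steps 2--4 provide a family of stationary laws, which is applied to (B) and (C) in Steps 5 and 6.

\emph{Step} 1. In case (A) take $\pr=\mu^\N$. Choose $y$ with $\phi(y)\ge2^k$ and $u:=F(y)\wedge(1-F(y))\ge s_k/2$. Then $n|\widehat F_n(y)-F(y)|=|B-nu|$ for a binomial$(n,u)$ variable $B$, and $nu\ge x_k/48$. If $nu\le1$, then $\pr[B=0]\ge4^{-nu}\ge1/4$. If $nu>1$, then the variance $\sigma^2$ of $B$ is at least $1/2$, and its fourth central moment is at most $\sigma^2+3\sigma^4\le5\sigma^4$. The Paley--Zygmund inequality then gives $\pr[|B-nu|\ge1/2]\ge1/20$. As $x_k<1$, in both situations $\pr[\dphi(\mn,\mu)\ge\delta/48]\ge1/20$.

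\emph{Step} 2. For $w\in(0,1)$ let $N(w):=\#\{l\in\N_0:a(l)>w\}\in\N\cup\{\infty\}$. Let $\ell:(0,\infty)\to\{1,\dots,n\}$ be a measurable function with $\ell\le N$ on $(0,1)$ and $\ell=1$ on $[1,\infty)$. Take a Poisson process $\Pi$ on $\Z\times(0,\infty)$ whose intensity is the product of the counting measure and $\mathrm dw/\ell(w)$. Attach independent symmetric signs $\epsilon_z$ to its points. We say that $z=(t,w)$ has \emph{mark} $w$ and \emph{covers} the times $t,\dots,t+\ell(w)-1$.

The marks of the points that cover a time $i$ form a Poisson process of rate one. Let $z(i)$ be the covering point with the smallest mark. Its mark $W_i$ is standard exponential, so that
\[
U_i:=\tfrac12\big(1+\epsilon_{z(i)}e^{-W_i}\big)
\]
is uniform on $(0,1)$. Let $\pr$ be the law of $X_i:=\inf\{y:F(y)\ge U_i\}$, $i\in\N$. It is strictly stationary with marginal $\mu$.

To bound its mixing coefficients, fix $i,l\in\N$ and let $\Pi'$ consist of the signed points that cover both $i$ and $i+l$. Their expected number is at most the Lebesgue measure of $\{\ell>l\}$, which is at most $a(l)$. Events $A\in\sigma(X_j:j\le i)$ and $B\in\sigma(X_j:j\ge i+l)$ are conditionally independent given $\Pi'$. The variables $\pr[A|\Pi']$ and $\pr[B|\Pi']$ take values in $[0,1]$ and are constant on $\{\Pi'=\varnothing\}$, so their variances are at most $a(l)$. Their covariance is $\pr[A\cap B]-\pr[A]\pr[B]$. Hence $\pr\in\cP(\mu,a)$.

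\emph{Step} 3. Let $b_z:=\#\{1\le i\le n:z(i)=z\}$, and call $z=(t,w)$ \emph{visible} if $b_z\ge\ell(w)/12$. For a bounded measurable $g\ge0$ that vanishes outside $(0,1)$, put
\[
T_g:=\sum_{(t,w)\in\Pi\text{ visible}}g(w),\qquad\Lambda_g:=n\int_0^1\frac{g(w)}{\ell(w)}\dd w .
\]
We claim that, if $\Lambda_g>0$,
\begin{equation}\label{PZ}
\pr[T_g\ge\Lambda_g/10]\ge c\,\Lambda_g/(\Lambda_g+\|g\|_\infty).
\end{equation}
Fix $w<1$ and add the point $(t,w)$ to $\Pi$. At each time that it covers, it has the smallest mark with probability $e^{-w}$. For the added point we thus have $\sum_t\ex[b_{(t,w)}]\ge n\ell(w)/e$. At most $2n$ values of $t$ contribute, and $b_{(t,w)}\le\ell(w)$. Consequently
\[
\sum_t\pr\big[b_{(t,w)}\ge\ell(w)/12\big]\ge n(1/e-1/6)\ge n/5 .
\]
The Mecke formula \cite[Theorem 4.1]{LP} now gives $\ex[T_g]\ge\Lambda_g/5$. On the other hand, $T_g$ is at most the sum of $g(w)$ over all points that cover a time in $\{1,\dots,n\}$. This sum has mean at most $2\Lambda_g$ and variance at most $2\|g\|_\infty\Lambda_g$. So (\ref{PZ}) follows from the Paley--Zygmund inequality.

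\emph{Step} 4. Let $K'$ be a nonempty initial segment of $K$ on which $s_k>0$, and let $m:=\max K'$. For $k\in K'$ choose $y_k$ with $\phi(y_k)\ge2^k$ and $u_k:=F(y_k)\wedge(1-F(y_k))\ge s_k/2$. Going downwards from $m$ and replacing $y_k$ by $y_{k+1}$ where necessary, we can make $u_k$ nonincreasing. Put
\[
h_k:=\min\{1,-\log(1-2u_k)\}\ge s_k,\qquad h_{m+1}:=0,\qquad J_k:=[h_{k+1},h_k)\cap(0,1).
\]
If $e^{-W_i}>1-2u_k$, then $X_i\le y_k$ exactly when $\epsilon_{z(i)}=-1$. If $e^{-W_i}<1-2u_k$, then the sign has no influence on whether $X_i\le y_k$. So, almost surely,
\[
n\big(\widehat F_n(y_k)-F(y_k)\big)=\zeta_k-\frac12\sum_{z=(t,w):\ e^{-w}>1-2u_k}\epsilon_zb_z ,
\]
where $\zeta_k$ depends on $\Pi$ but not on the signs. The sum contains all points with mark in $J_k$, and none with mark in $J_j$ for $j<k$.

Let $R_k$ be the sum of $\epsilon_zb_z$ over the points with mark in $J_k$. Given $\Pi$, reveal first the signs belonging to marks outside $\bigcup_kJ_k$, and then those belonging to $J_m,J_{m-1},\dots$ in turn. At stage $k$ the value $n(\widehat F_n(y_k)-F(y_k))$ is determined. It equals a quantity already known minus $R_k/2$. Since $R_k$ is symmetric, the absolute value is at least $\kappa x_k/2$ with conditional probability at least $\pr[R_k\ge\kappa x_k|\Pi]$. Therefore, for every $\kappa>0$,
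\begin{equation}\label{reveal}
\pr\big[\dphi(\mn,\mu)\ge\kappa\delta/2\,\big|\,\Pi\big]\ge1-\exp\Big(-\sum_{k\in K'}\pr[R_k\ge\kappa x_k|\Pi]\Big).
\end{equation}

\emph{Step} 5. In case (B) take $K':=\{k\in K:s_k>0\}$ and $J_k':=\{w\in J_k:w<a(x_k)\}$. Let $\ell:=\lfloor x_k\rfloor$ on $J_k'$, and $\ell:=1$ outside these sets. This choice is admissible in Step 2. Since $h_k\ge s_k$ and $a(x_j)\ge a(x_k)$ for $j\ge k$, the lengths of the $J_j'$ satisfy $a(x_k)\wedge s_k\le\sum_{j\ge k}|J_j'|$. For the indicator $g$ of $\bigcup_jJ_j'$ it follows that
\[
\frac1{24}<\sum_{k\in K'}p_k\le2\sum_{j\in K'}\frac{n|J_j'|}{x_j}\le2\Lambda_g .
\]
By (\ref{PZ}), with probability at least $c$ there is a visible point $z$ with mark in some $J_k'$. Then $b_z\ge x_k/24$, and so $\pr[R_k\ge x_k/24|\Pi]\ge1/4$. Now (\ref{reveal}) gives the assertion.

\emph{Step} 6. In case (C) the set $K_1$ is nonempty, because $e^{-1/v_k}\le v_k=p_k$ on $K_2$. Take $K':=K_1$, so that $m=k^*$. Put $L:=x_m$ and $\ell:=N\wedge\lfloor L\rfloor$ on $(0,1)$. For $k\in K_1$ define
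\[
\tilde v_k:=\frac n{x_k^2}\int_0^La(t)\wedge s_k\dd t,\qquad
\beta_k:=\frac n{x_k^2}\int_{J_k}\ell(w)\dd w,\qquad\theta_k:=e^{-1/(4\beta_k)} .
\]
Splitting $[L,x_k]$ into the intervals $[x_j,2x_j]$, we get $0\le v_k-\tilde v_k\le\sum_{j=k+1}^m4^{k-j}p_j$. The function $v\mapsto e^{-1/v}$ is $1$-Lipschitz, and hence
\[
\sum_{k\in K_1}e^{-1/\tilde v_k}\ge\sum_{k\in K}e^{-1/v_k}-\sum_{k\in K}p_k>\frac15 .
\]
By Fubini's theorem, $\int_0^La(t)\wedge s_k\dd t=\int_0^{s_k}N(w)\wedge L\dd w\le2\int_0^{h_k}\ell(w)\dd w$. Thus
\[
\tilde v_k\le2\sum_{i=0}^{m-k}4^{-i}\beta_{k+i}\le4\max_{0\le i\le m-k}\frac{\beta_{k+i}}{i+1},
\qquad\text{so that}\qquad
e^{-1/\tilde v_k}\le\sum_{i=0}^{m-k}\theta_{k+i}^{\,i+1}.
\]
Summing over $k$ gives $\sum_j\theta_j/(1-\theta_j)>1/5$, and therefore $\sum_j\theta_j>1/6$. Let $G$ be the set of all $j\in K_1$ with $L\le16\beta_jx_j$. For $j\in K_1\setminus G$ we have $\theta_j\le\exp(-4\cdot2^{m-j})$, and these terms add up to less than $0.02$. Consequently $\Theta:=\sum_{j\in G}\theta_j>1/7$.

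For $j\in G$, apply (\ref{PZ}) to $g=\ell^2\eins_{J_j}$. Here $\Lambda_g=\beta_jx_j^2$ and $\|g\|_\infty\le L^2\le16\Lambda_g$. So the vector $b$ of all $b_z$ with mark in $J_j$ satisfies $\|b\|_2^2\ge\beta_jx_j^2/1440$ on an event $E_j\in\sigma(\Pi)$ of probability at least $c$. Also $\|b\|_\infty\le L\le16\beta_jx_j$. Inequality (\ref{MS}) with $t^2=1/(4\beta_j)$ yields universal constants $\kappa,c_1>0$ with
\[
\pr[R_j\ge\kappa x_j|\Pi]\ge c_1\theta_j\eins_{E_j},\qquad j\in G .
\]
By concavity, $1-e^{-c_1u}\ge(1-e^{-c_1\Theta})u/\Theta$ for $0\le u\le\Theta$. Taking expectations in (\ref{reveal}), we arrive at
\[
\pr\big[\dphi(\mn,\mu)\ge\kappa\delta/2\big]\ge\big(1-e^{-c_1/7}\big)\min_{j\in G}\pr[E_j]\ge c .
\]
Part (ii) is proved.\qed

\section{Proofs of Theorems \ref{thm ugc} and \ref{thm hampel}}\label{sec proof ugc}

\begin{lemma}\label{compare}
Let $\delta>0$.
\begin{enumerate}
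\item[(i)] $\limsup_{n\to\infty}\sup_{\mu\in\cM}\Psi_{n,\mu}(\delta)\le C\,D(\cM)/\delta$.
\item[(ii)] If $\sup_{\mu\in\cM}\Psi_{n,\mu}(\delta)\le1/3$ for all large $n$, then $D(\cM)\le5\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $x:=n\delta$ we have
\[
\delta p_k=2^k\big(a(x2^{-k})\wedge s_k\big),\qquad\delta v_k=2^k\int_0^1a(\tau x2^{-k})\wedge s_k\dd\tau .
\]

(i) Assume $D(\cM)<\infty$. Since $D_\mu(y)\le y$, the function $D^*(y):=\sup_{y'\ge y}\sup_{\mu\in\cM}D_\mu(y')$ is bounded, and it decreases to $D(\cM)$. Integration over the intervals $(2^{k-1},2^k]$ shows that
\[
2^ks_k\le2D_\mu(2^{k-1}),\qquad\sum_{k:\,2^k\le y}2^k\big(a(y2^{-k})\wedge s_k\big)\le2D_\mu(y/2).
\]
By the first inequality, the supremum in (\ref{Psi}) is at most $2D^*(x/2)/\delta$. Next, use the second inequality with $y=\tau x$, and the first for the at most $1+\log_2(1/\tau)$ indices with $\tau x<2^k\le x$. This gives
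\[
\sum_{k\in K}\big(p_k+e^{-1/v_k}\big)\le2\sum_{k\in K}v_k\le\frac4\delta\int_0^1\big(2+\log_2(1/\tau)\big)D^*(\tau x/2)\dd\tau ,
\]
and dominated convergence applies.

(ii) Let $n$ be large and $y\in[2x,4x]$. Cover $(0,2y]$ by $(0,2)$, which we assign to $k=0$, and by the intervals $[2^k,2^{k+1})$ with $2\le2^k\le8x$. The $k$th piece contributes at most $2\delta p_k$ to $D_\mu(y)$. The $p_k$ with $x_k>n$ add up to at most $1$, because $p_k\le n/(2x_k)$. Those with $k\in K$ add up to at most $1/3$. At most three indices remain, and each has $p_k\le1/3$. Hence $D_\mu(y)\le5\delta$. Finally, every large $y$ lies in $[2n\delta,4n\delta]$ for some large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ugc}]
Let $D(\cM)=0$, $\delta>0$ and $\lambda\ge2$. By Lemma \ref{compare}(i), Theorem \ref{main}(i) applies with $\delta/\lambda$ in place of $\delta$ to all $\mu\in\cM$ once $n$ is large. As $\lambda$ is arbitrary, (\ref{ugc}) follows. Conversely, (\ref{ugc}) and Theorem \ref{main}(ii) show that the hypothesis of Lemma \ref{compare}(ii) holds for every $\delta>0$.
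\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hampel}]
(ii)$\Rightarrow$(i). We use the localized form of Hampel's argument; cf.\ \cite{Z15,Z16}. Given $\varepsilon>0$, choose $\gamma>0$ such that $T(\nu)$ is within $\varepsilon/2$ of $T(\mu)$ whenever $\dphi(\nu,\mu)\le2\gamma$. Choose $\lambda$ such that the bound in Theorem \ref{main}(i) is at most $\varepsilon/2$. By Lemma \ref{compare}(i), there are $\eta\le\gamma$ and $n_0$ with $\Psi_{n,\nu}(\gamma/\lambda)\le1/3$ for all $\nu\in\cM_\eta$ and $n\ge n_0$. Then $\Q[\dphi(\mn,\mu)>2\gamma]\le\varepsilon/2$ for all $\Q\in\cP(\cM_\eta,a)$ and $n\ge n_0$. Under each such $\Q$, including $\pr$, the law of $\widehat T_n$ therefore has Prohorov distance at most $\varepsilon/2$ from $\delta_{T(\mu)}$.

(i)$\Rightarrow$(ii). Take $T:=\dphi(\cdot,\mu)$. Under $\mu^\N\in\cP(\mu,a)$ we have $\widehat T_n\to0$ in probability, by Theorem \ref{thm ugc} for the rate $\eins_{\{0\}}$. Given $\varepsilon>0$, robustness and the triangle inequality provide $\eta\le\varepsilon$ and $n_0$ such that the law of $\widehat T_n$ is within $3\varepsilon$ of $\delta_0$ for all $\Q\in\cP(\cM_\eta,a)$ and $n\ge n_0$. Hence $\Q[\dphi(\mn,\Q_1)>5\varepsilon]\le4\varepsilon$. Let $c$ be the constant of Theorem \ref{main}(ii), and let $4\varepsilon<c$. Then $\Psi_{n,\nu}(6\varepsilon/c)\le1/3$ for all $\nu\in\cM_\eta$ and $n\ge n_0$, and Lemma \ref{compare}(ii) gives $D(\cM_\eta)\le30\varepsilon/c$.
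\end{proof}

\section{Proof of Theorem \ref{thm root}}\label{sec proof root}

\emph{Step} 1. We claim that, for all $n\in\N$ and $\varepsilon>0$,
\begin{equation}\label{root bound}
\Psi_{n,\mu}(\varepsilon/\sqrt n)\le\sum_{k=0}^\infty e^{-\varepsilon^2/\omega_k}+5\varepsilon^{-2}\sup_k\omega_k .
\end{equation}
For $\delta=\varepsilon/\sqrt n$ we have $n/x_k^2=4^k/\varepsilon^2$, and so $p_k\le v_k\le\omega_k/\varepsilon^2$ for all $k$. If $k\in K_1$, then $a(x_k)<s_{k^*}$. Hence $x_ka(x_k)\le\sum_la(l)\wedge s_{k^*}$ and $p_k\le4^{k-k^*}\omega_{k^*}/\varepsilon^2$. If $k\in K_2$ and $j:=\min K_2$, then $s_k\le a(x_j)$. Hence $x_js_k\le\sum_la(l)\wedge s_k$ and $p_k\le2^{j-k}\omega_k/\varepsilon^2$. Summing the two geometric series proves (\ref{root bound}).

Under the condition in (i) we have $\sup_k\omega_k<\infty$, and the right-hand side of (\ref{root bound}) tends to zero as $\varepsilon\to\infty$. Sufficiency thus follows from Theorem \ref{main}(i). Conversely, every fixed $k$ lies in $K$ for large $n$, and $v_k\to\omega_k/\varepsilon^2$. If the condition fails, then $\liminf_n\Psi_{n,\mu}(\varepsilon/\sqrt n)\ge1$ for every $\varepsilon$, and Theorem \ref{main}(ii) excludes uniform boundedness. This proves (i).

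\emph{Step} 2. We prove (ii) for $\phi=\eins$. A bounded strictly stationary sequence with summable strong mixing coefficients obeys the central limit theorem with norming $\sqrt n$, possibly with a degenerate limit \cite{Ibragimov}. So the finite-dimensional distributions converge. By \cite[Theorems 1.5.4 and 1.5.6]{vdVW}, it remains to find finite partitions of $\R$ for which the largest oscillation of $\sqrt n(\widehat F_n-F_\mu)$ on a cell is asymptotically small in probability.

Given $\eta\in(0,1)$, partition $\R$ into finitely many singletons and intervals $A_1,\dots,A_M$ of mass at most $\eta$. The oscillation on $A_i$ is at most $Z(A_i)/\sqrt n$. Put $\gamma_i:=\Gamma_n(A_i)/n+\eta/M$. By (\ref{Gamma bound}) and (\ref{superadd}),
\[
\sum_i\gamma_i\le B:=1+8\sum_la(l),\qquad\max_i\gamma_i\le\gamma(\eta):=\eta+8\sum_la(l)\wedge\eta ,
\]
and $\gamma(\eta)\to0$ as $\eta\downarrow0$. Fix $\varepsilon>0$ and let $\gamma(\eta)\le\varepsilon^2$. For large $n$ we may apply (\ref{FN}) to $A_i$ with $q=\lceil\gamma_i\sqrt n/\varepsilon\rceil$, $r=\varepsilon^2/\gamma_i$ and $z=3\varepsilon\sqrt n$. Using $e^{-r}\le r^{-2}$, we get
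\[
\pr\Big[\max_iZ(A_i)>6C_0\varepsilon\sqrt n\Big]\le\frac{B\gamma(\eta)}{\varepsilon^4}+\frac{M\sqrt n}{3\varepsilon}\,a\Big(\frac{\eta\sqrt n}{M\varepsilon}\Big).
\]
The last term vanishes as $n\to\infty$, because $l\,a(l)\to0$. Letting $\eta\downarrow0$ gives the required partitions.

\emph{Step} 3. For general $\phi$, consider the weight function $\phi_m:=\phi\,\eins_{\phi>2^m}$. Its numbers $\omega_k^{(m)}$ are at most $\omega_k$ for $k\ge m$, and at most $4^{k-m}\omega_m$ for $k<m$. Since (\ref{COR}) holds for all $\rho$, the right-hand side of (\ref{root bound}) for $\phi_m$ tends to zero as $m\to\infty$, for every $\varepsilon$. Theorem \ref{main}(i) gives
\[
\lim_{m\to\infty}\sup_n\pr\big[\sqrt n\,d_{(\phi_m)}(\mn,\mu)>\varepsilon\big]=0\qquad\text{for all }\varepsilon>0 .
\]
The function $\phi-\phi_m$ is bounded, so $\sqrt n(\phi-\phi_m)(\widehat F_n-F_\mu)$ converges weakly to a tight limit by Step 2. The partition criterion used there therefore passes to $\sqrt n\,\phi\,(\widehat F_n-F_\mu)$. Together with the convergence of the finite-dimensional distributions, this proves (ii).\qed

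\appendix
\section{A maximal inequality for strongly mixing random variables}\label{app}

Fix $\pr\in\cP(\mu,a)$ and $n\in\N$. For an interval $A\subset\R$ let
\begin{equation}\label{def Z}
Z(A):=\sup\big\{n\,|\mn[I]-\mu[I]|:\ I\subset A\text{ an interval}\big\}.
\end{equation}
For a Borel set $A$ and $q\in\N$ let
\[
\Gamma_q(A):=\sum_{\substack{1\le i,j\le n\\|i-j|<q}}\ \sup_{|f|,|g|\le\eins_A}\Cov\big(f(X_i),g(X_j)\big)\ \le\ \Gamma_n(A).
\]
Recall that two random variables bounded by $1$ have covariance at most $4\alpha$, where $\alpha$ is the strong mixing coefficient of their $\sigma$-fields. The covariances above are also at most $\mu[A]$. Hence
\begin{equation}\label{Gamma bound}
\Gamma_q(A)\le8n\sum_{l=0}^{q-1}a(l)\wedge\mu[A].
\end{equation}
Moreover,
\begin{equation}\label{superadd}
\Gamma_q(A)+\Gamma_q(A')\le\Gamma_q(A\cup A')\qquad\text{for disjoint }A,A'.
\end{equation}
To see this, take $(f,g)$ admissible for $A$ and $(f',g')$ admissible for $A'$, and average the covariances of the pairs $(f+f',g+g')$ and $(f-f',g-g')$. This averaging over signs is borrowed from \cite{RioBook}.

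\begin{theorem}[Maximal inequality]\label{thm max}
There is a universal constant $C_0\ge1$ such that, for every interval $A$, $q\in\N$ and $r\ge1$,
\begin{equation}\label{max ineq}
\ex\Big[\Big(Z(A)-C_0\big(\Gamma_q(A)/q+rq\big)\Big)^+\Big]\le C_0\big(qe^{-r}+n\,a(q)\big).
\end{equation}
In particular,
\begin{equation}\label{FN}
\pr[Z(A)>2C_0z]\le e^{-r}+n\,a(q)/z\qquad\text{for all }z\ge\Gamma_q(A)/q+rq .
\end{equation}
\end{theorem}

The proof uses Grothendieck's inequality (see \cite{Pisier}) in the following form. If a finite real matrix $(c_{ij})$ satisfies $|\sum c_{ij}\epsilon_i\epsilon_j'|\le1$ for all signs $\epsilon_i,\epsilon_j'$, then $|\sum c_{ij}\langle u_i,u_j'\rangle|\le2$ for all vectors $u_i,u_j'$ in the unit ball of a Euclidean space.

\begin{proof}
Inequality (\ref{FN}) follows from (\ref{max ineq}) by Markov's inequality. To prove (\ref{max ineq}) we may assume $\Gamma:=\Gamma_q(A)>0$, since otherwise $Z(A)=0$ almost surely.

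\emph{Step} 1. We reduce to a finite setting. With $S:=n(\mn-\mu)$ we have $Z(A)\le2\sup_y|S[A\cap(-\infty,y]]|$, and the supremum may be restricted to rational $y$. By monotone convergence, it suffices to prove (\ref{max ineq}) with $Z(A)$ replaced by $\max_{t\le p}|S[A_t]|$, where $y_1<\dots<y_p$ are arbitrary and $A_t:=A\cap(-\infty,y_t]$. Put $A_0:=\varnothing$, and abbreviate $A_t\setminus A_s$ by $(s,t]$. From now on we record of each $X_i$ only to which of the sets $A_t$ it belongs. All random variables below then take finitely many values.

Cut $\{1,\dots,n\}$ into consecutive blocks $B_1,B_2,\dots$ of length $q$, the last one possibly shorter. Let $S_b:=\sum_{i\in B_b}(\delta_{X_i}-\mu)$. For every $I=(s,t]$,
\begin{equation}\label{block var}
\sum_b\ex\big[S_b[I]^2\big]\le\Gamma_q(I).
\end{equation}

\emph{Step} 2. Let $\cI$ be a finite set. For each $b$, let $Y_b=(Y_b(I))_{I\in\cI}$ be a function of the $b$th block with Euclidean norm $\|Y_b\|\le L$. Put $H_b(I):=Y_b(I)+Y_b(I)^2/L$ and $m:=\max_I\sum_b\ex[H_b(I)]$. We claim that
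\begin{equation}\label{vector}
\ex\Big[\Big(\max_{I\in\cI}\sum_bY_b(I)-m-2L(r+\log\#\cI)\Big)^+\Big]\le2Le^{-r}+16L\,\frac nq\,a(q).
\end{equation}

Let $\cG_b$ be generated by the blocks $1,\dots,b-2$; it is trivial for $b\le2$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have
\[
\ex\big[e^{Y_b(I)/L}\,\big|\,\cG_b\big]\le\exp\big(\ex[H_b(I)|\cG_b]/L\big).
\]
Let $V_1(I)$ and $V_2(I)$ be the sums of $Y_b(I)-\ex[H_b(I)|\cG_b]$ over the odd and the even $b$, respectively. Successive conditioning gives $\ex[e^{V_i(I)/L}]\le1$. As $u^+\le e^u$, it follows that
\[
\ex\Big[\big(\max_IV_i(I)-L(r+\log\#\cI)\big)^+\Big]\le Le^{-r},\qquad i=1,2 .
\]
With $\Delta_b:=\ex[H_b|\cG_b]-\ex[H_b]$ we have
\[
\max_I\sum_bY_b(I)\le m+\max_IV_1(I)+\max_IV_2(I)+\sum_{b\ge3}\|\Delta_b\| .
\]
The last sum has at most $n/q$ terms. So (\ref{vector}) follows if $\ex\|\Delta_b\|\le16L\,a(q)$. This is a form of the covariance inequality in \cite{DP}, and we include the argument. Let $W:=\Delta_b/\|\Delta_b\|$, with $0/0:=0$. Since $W$ is $\cG_b$-measurable,
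\[
\ex\|\Delta_b\|=\sum_{w,h}\big(\pr[W=w,H_b=h]-\pr[W=w]\,\pr[H_b=h]\big)\langle w,h\rangle .
\]
If $\langle w,h\rangle$ is replaced by a product of signs $\epsilon_w\epsilon_h'$, the sum becomes a covariance of modulus at most $4a(q)$. Since $\|H_b\|\le2L$, Grothendieck's inequality gives the desired bound.

\emph{Step} 3. We construct the chain. The function
\[
\chi(t):=\tfrac14\big(\Gamma_q(A_t)/\Gamma+\mu[A_t]+t/p\big),\qquad t=0,\dots,p,
\]
is strictly increasing with values in $[0,1)$. By (\ref{superadd}),
\[
\Gamma_q((s,t])\le4\Gamma\,(\chi(t)-\chi(s)),\qquad\mu[(s,t]]\le4(\chi(t)-\chi(s)).
\]
Partition $\{0,\dots,p\}$ according to the value of $\lfloor16^j\chi\rfloor$. Let $\pi_jt$ and $\pi_j^+t$ be the smallest and the largest element of the cell that contains $t$. These partitions are nested, $\pi_0t=0$, and there is some $J$ with $\pi_Jt=t$ for all $t$.

Let $\cI_j$ consist of the sets $(\pi_jt,\pi_j^+t]$ and, if $j\ge1$, of the sets $(\pi_{j-1}t,\pi_jt]$, for $0\le t\le p$. Then $\#\cI_j\le2\cdot16^j$. By (\ref{block var}), every $I\in\cI_j$ satisfies
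\begin{equation}\label{small}
\sum_b\ex\big[S_b[I]^2\big]\le64\cdot16^{-j}\,\Gamma,\qquad\mu[I]\le64\cdot16^{-j}.
\end{equation}
Put $\|S_b\|_j^2:=\sum_{I\in\cI_j}S_b[I]^2$. Then $\sum_b\ex\|S_b\|_j^2\le128\,\Gamma$ for every $j$, and $\|S_b\|_0\le q$. Let $\tau_b$ be the largest $j\le J$ such that $\|S_b\|_i\le2^{-i}q$ for all $i\le j$. It is a function of the $b$th block. By Chebyshev's inequality,
\begin{equation}\label{stopped}
\sum_b\pr[\tau_b<j]\le C\,4^j\,\Gamma/q^2,\qquad1\le j\le J .
\end{equation}

\emph{Step} 4. Following the chain up to level $\tau_b$, we write
\[
S_b[A_t]=\sum_{j=1}^J\eins_{\tau_b\ge j}\,S_b\big[(\pi_{j-1}t,\pi_jt]\big]+\sum_{j=0}^{J-1}\eins_{\tau_b=j}\,S_b\big[(\pi_jt,t]\big].
\]
If $I'\subset I$, then $|S_b[I']|\le|S_b[I]|+q\mu[I]$. Therefore
\begin{equation}\label{chain}
\max_t|S[A_t]|\le\sum_{j=1}^J\ \max_{I\in\cI_j,\,\pm}\sum_bY_b^j(I,\pm)+\sum_{j=0}^{J-1}\max_{I\in\cI_j}\sum_b\widetilde Y_b^j(I),
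\end{equation}
where
\[
Y_b^j(I,\pm):=\pm\eins_{\tau_b\ge j}\,S_b[I],\qquad\widetilde Y_b^j(I):=\eins_{\tau_b=j}\big(|S_b[I]|+q\mu[I]\big).
\]
By (\ref{small}) and the definition of $\tau_b$, both vectors have Euclidean norm at most $L_j:=100\cdot2^{-j}q$. Both have at most $4\cdot16^j$ coordinates. We now check that, with $L=L_j$, the number $m$ of Step 2 is at most $C2^{-j}\Gamma/q$ in both cases.

Since $S_b[I]$ is centered, the Cauchy--Schwarz inequality, (\ref{small}) and (\ref{stopped}) give
\[
\sum_b\big|\ex[Y_b^j(I,\pm)]\big|\le\sum_b\ex\big[\eins_{\tau_b<j}|S_b[I]|\big]\le C\big(4^j\Gamma/q^2\big)^{1/2}\big(16^{-j}\Gamma\big)^{1/2}=C2^{-j}\Gamma/q .
\]
Also $\sum_b\ex[Y_b^j(I,\pm)^2]/L_j\le C8^{-j}\Gamma/q$ by (\ref{small}). For the second vector we have $0\le\widetilde Y_b^j(I)\le L_j$, so only the first moments need to be estimated. Using (\ref{stopped}) with $j+1$ in place of $j$, we obtain in the same way
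\[
\sum_b\ex\big[\widetilde Y_b^j(I)\big]\le C2^{-j}\Gamma/q+C\,\big(4^j\Gamma/q^2\big)\,q\,16^{-j}\le C2^{-j}\Gamma/q .
\]
Hence, by (\ref{vector}), each of the two maxima at level $j$ in (\ref{chain}), say $T_j$, satisfies
\[
\ex\Big[\big(T_j-C2^{-j}(\Gamma/q+(r+j)q)\big)^+\Big]\le C2^{-j}\big(qe^{-r}+n\,a(q)\big).
\]
The positive part is subadditive, so summation over $j$ yields (\ref{max ineq}).
\end{proof}

\end{document}
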